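\documentclass[12pt]{amsart}
\usepackage{amssymb,fullpage,enumitem}
\usepackage[mathscr]{euscript}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{Claim}{Claim}
\newtheorem*{Claim*}{Claim}

\newcommand{\Sa}[1]{\mathscr{#1}}
\newcommand{\Cal}[1]{\mathcal{#1}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Th}{\mathrm{Th}}
\newcommand{\lo}{\operatorname{lo}}
\newcommand{\hi}{\operatorname{hi}}
\newcommand{\inn}{\operatorname{in}}
\newcommand{\out}{\operatorname{out}}

\begin{document}
\title[]{Counting finitely homogeneous structures up to trace equivalence}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We construct continuum many homogeneous Ramsey structures in one finite relational language, no two of which are trace equivalent.
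This refutes Walsberg's weak and strong conjectures and shows that indiscernible collapse defines continuum many distinct classes of theories.
\end{abstract}

\maketitle

\section*{Introduction}
All theories below are complete and definable sets may use parameters.
Following Walsberg~\cite{notes}, a structure $\Sa N$ \textbf{trace defines} a structure $\Sa M$ if there is an injection $\tau\colon M\to N^k$ such that each definable subset of each $M^n$ is the preimage under $\tau$ of a definable subset of $N^{kn}$.
A theory trace defines $\Sa M$ when one of its models does, and two structures are \textbf{trace equivalent} when the theory of each trace defines the other.
A countable structure is \textbf{finitely homogeneous} if its language is finite and relational and all isomorphisms between its finite substructures extend to automorphisms.
It is \textbf{Ramsey} if its age is a Ramsey class.

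\medskip
Given a finitely homogeneous $\Sa I$, let $\Cal C_{\Sa I}$ be the class of theories that do not trace define $\Sa I$.
Then $\Cal C_{\Sa I}\subseteq\Cal C_{\Sa J}$ if and only if $\Th(\Sa J)$ trace defines $\Sa I$.
When $\Sa I$ is Ramsey, $\Cal C_{\Sa I}$ consists of the theories in which indiscernibles indexed by $\Sa I$ collapse \cite{GH,notes}.
For example $(\Q;<)$ gives the stable theories and the generic ordered $(k+1)$-hypergraph gives the $k$-dependent theories~\cite{CPT}.
So counting trace equivalence classes amounts to counting dividing lines of this kind.
Walsberg made two conjectures about the count and singled out their Ramsey case \cite[Section~9]{notes}.

\medskip
\textbf{Weak Conjecture:} The finitely homogeneous structures fall into countably many trace equivalence classes.

\medskip
\textbf{Strong Conjecture:} If the arity is bounded then they fall into finitely many.

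\medskip
We show that both are false, even for Ramsey structures.

\begin{theorem}
\label{thm:main}
There are a finite relational language $L$ of arity $16$ and homogeneous Ramsey $L$-structures $(\Sa M_S : S\subseteq\N)$ such that
\[
\Th(\Sa M_{S'}) \text{ trace defines } \Sa M_S \quad\Longleftrightarrow\quad S\subseteq S'.
\]
\end{theorem}

There are only $2^{\aleph_0}$ finitely homogeneous structures altogether, so Theorem~\ref{thm:count} follows at once.

\begin{theorem}
\label{thm:count}
\hspace{.1cm}
\begin{enumerate}[leftmargin=*]
\item There are exactly $2^{\aleph_0}$ finitely homogeneous structures up to trace equivalence.
For each $k\ge 16$ the same is true of the Ramsey ones of arity at most $k$.
\item The power set of $\N$ embeds, as a partial order, into the classes $\Cal C_{\Sa I}$ with $\Sa I$ finitely homogeneous and Ramsey.
In particular these classes contain an antichain of cardinality $2^{\aleph_0}$ and a copy of every countable partial order.
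\end{enumerate}
\end{theorem}

We recall what was known.
The generic hypergraphs give infinitely many classes, one in each arity, and a theorem of Onshuus and Simon~\cite{OS} implies that there are at most countably many binary classes~\cite{notes}.
Bodor showed that the infinite stable finitely homogeneous structures form a single class, see \cite{BBM} and the introduction to \cite{trace1}.
Meir, Papadopoulos, and Touchard~\cite{MPT} showed that the $\Cal C_{\Sa I}$ are not linearly ordered, answering a question from \cite{GPS}.
As far as we know, no earlier construction gave infinitely many classes in bounded arity.

\medskip
We now describe the construction.
Henson~\cite{Henson} obtained continuum many homogeneous digraphs by forbidding members of an infinite antichain, and we forbid members of an antichain of edge-colored cliques.
By itself this achieves nothing, since all binary finitely homogeneous structures with the independence property are trace equivalent~\cite{notes}.
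The reason is that a trace definition can replace a vertex by several copies, making the graph bipartite and destroying the cliques.
We prevent this in three steps.
\begin{enumerate}[leftmargin=*,itemsep=.1cm]
\item Triangles of the graph label the rows of a partial matrix $f$ with entries in a linear order.
A $2\times2$ submatrix may have a unique largest entry only if its two triangles overlap in a prescribed way.
A map which respects the order of the entries must glue the triangles back together, and so yields a homomorphism of graphs.
\item To obtain amalgamation we add functions of two rows and functions of two columns, which record what the rule in (1) will permit in an extension.
This is in the spirit of the homogenizations in \cite{CSS,HN}.
\item The functions in (2) could be used to imitate $f$.
To stop this we generate rows and columns in incomparable ways.
A row is a generic function of two points, as in Walsberg's theories $D_k(T)$~\cite{trace4}.
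A column is an iterated distance between four points in two-sorted ultrametric spaces, for which see \cite{BKKM}.
Two rows involve too few points to encode a row and a column.
Two columns involve enough points, but on a large box each column depends on only one coordinate.
\end{enumerate}

\medskip
\begin{center}
\textbf{The contents by section.}
\end{center}

\vspace{.2cm}\noindent
\textbf{\ref{section:background}}\quad Terminology and the results that we quote.

\vspace{.1cm}\noindent
\textbf{\ref{section:general}}\quad A lemma on Ramsey classes and a lemma on ultrametrics.

\vspace{.1cm}\noindent
\textbf{\ref{section:examples}}\quad Construction of the $\Sa M_S$ and proof that they are Ramsey.

\vspace{.1cm}\noindent
\textbf{\ref{section:proof}}\quad Proof of Theorem~\ref{thm:main}.

\vspace{.1cm}\noindent
\textbf{\ref{section:open}}\quad The cases that remain open.

\section{Conventions and background}
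\label{section:background}

\subsection{Notation}
We use structures with finitely many, possibly empty, sorts and with relations and partial functions.
Substructures are closed under the functions, embeddings preserve whether a function is defined, and an atomic formula containing an undefined term is false.
We regard such a structure as one-sorted in the usual way.
Maps act on tuples coordinatewise.

\subsection{Ramsey classes}
A class $\Cal K$ of finite structures is a \textbf{Ramsey class} if it is hereditary, has the joint embedding property, and satisfies the following: for all $A,B\in\Cal K$ and $r\ge1$ there is $C\in\Cal K$ such that every $r$-coloring of the embeddings $A\to C$ is constant on the embeddings into some copy of $B$.
A Ramsey class has the amalgamation property \cite[Theorem~4.2]{Nesetril}.

\medskip
Two distinct elements of a relational structure are \textbf{adjacent} if they occur together in a tuple of some relation, and the structure is \textbf{irreducible} if any two distinct elements are adjacent.
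Fact~\ref{fact:NR} is the Ne\v{s}et\v{r}il-R\"odl theorem~\cite{NR}.

\begin{fact}
\label{fact:NR}
Let $\Cal F$ be a set of finite irreducible structures in a finite relational language.
The finite structures embedding no member of $\Cal F$, expanded by arbitrary linear orders, form a Ramsey class.
\end{fact}

A \textbf{completion} of a relational structure $D$ in a class $\Cal K$ of irreducible structures is a homomorphism from $D$ to a member of $\Cal K$ which restricts to an embedding on every irreducible substructure.
Fact~\ref{fact:HN} is a special case of a theorem of Hubi\v{c}ka and Ne\v{s}et\v{r}il \cite[Theorem~2.11]{HN}.

\begin{fact}
\label{fact:HN}
Let $\Cal R$ be the class of finite structures, in a finite relational language containing $<$, in which $<$ is a linear order.
Let $\Cal K\subseteq\Cal R$ be hereditary with strong amalgamation, and fix $n$.
Suppose that a finite structure $D$ has a completion in $\Cal K$ whenever
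\begin{enumerate}
\item $D$ has a completion in $\Cal R$,
\item every irreducible substructure of $D$ is in $\Cal K$, and
\item every substructure of $D$ with at most $n$ elements has a completion in $\Cal K$.
\end{enumerate}
Then $\Cal K$ is a Ramsey class.
\end{fact}

\subsection{Ultrametrics}
Let $Z$ and $W$ be linear orders.
A \textbf{convex ultrametric} on $Z$ with values in $W$ is a symmetric function $\delta$ from pairs of distinct elements of $Z$ to $W$ such that
\[
\delta(a,c)=\max\{\delta(a,b),\delta(b,c)\}\quad\text{whenever}\quad a<b<c.
\]
Equivalently, $\delta$ is an ultrametric whose balls are convex.
Fact~\ref{fact:NVT} is due to Nguyen Van Th\'e~\cite{NVT}.

\begin{fact}
\label{fact:NVT}
Fix a finite linear order $W$.
The finite linear orders equipped with a convex ultrametric with values in $W$ form a Ramsey class.
\end{fact}

\subsection{Indiscernibles}
A map $\tau\colon M\to N^k$ is \textbf{indiscernible} if the type of $\tau(a)$ in $\Sa N$ depends only on the type of the finite tuple $a$ in $\Sa M$.

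\begin{fact}
\label{fact:picture}
Suppose that $\Sa M$ is finitely homogeneous and Ramsey, $T$ trace defines $\Sa M$, and $q,q'$ are distinct complete $n$-types in $\Sa M$.
Then there are $\Sa N\models T$ and an indiscernible $\tau\colon M\to N^k$ such that the images of realizations of $q$ and of $q'$ have distinct types.
\end{fact}

By \cite[Section~4.2]{notes} or \cite[Proposition~2.8]{trace1} there is a map with these properties over a set of parameters.
Fact~\ref{fact:picture} follows by appending to that map, as constant coordinates, finitely many parameters which separate the two types.

\section{Two general lemmas}
\label{section:general}
We will build a Ramsey class in layers, using the following routine lemma.
Let $\Cal K$ be a class of finite structures.
Let $\Cal K^*$ be a hereditary class of finite structures $A$, each consisting of a \textbf{base} $A_0\in\Cal K$ and some further sorts, with relations on the further sorts and partial functions from the further sorts into the base.
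Suppose that $\Cal K^*$ is closed under enlarging the base within $\Cal K$.
The \textbf{fiber} over $C\in\Cal K$ is the class of members of $\Cal K^*$ with base $C$, with embeddings required to fix $C$ pointwise.
We view the fiber as a class of relational structures on the further sorts, with one relation symbol for each possible value of each function.

\begin{lemma}
\label{lem:fiber}
If $\Cal K$ and all the fibers are Ramsey classes then so is $\Cal K^*$.
\end{lemma}

\begin{proof}
Given $A\in\Cal K^*$ and an embedding $\alpha\colon A_0\to C$, let $A^\alpha$ be the result of enlarging the base of $A$ along $\alpha$.
An embedding of $A$ into a structure with base $C$ is the same as a choice of $\alpha$ together with an embedding of $A^\alpha$ over $C$.
Joint embedding follows.

\medskip
Fix $A,B\in\Cal K^*$ and $r$.
Let $C\in\Cal K$ witness the Ramsey property for $A_0,B_0,r$.
Choose $B'$ in the fiber over $C$ which embeds $B^\beta$ for every $\beta\colon B_0\to C$.
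Apply the Ramsey property of the fiber once for each $\alpha\colon A_0\to C$.
This gives $C^*$ in the fiber such that, for any $r$-coloring of the embeddings $A\to C^*$, there is a copy of $B'$ over $C$ in which the color of an embedding depends only on $\alpha$.
By choice of $C$ there is $\beta$ such that all $\alpha$ factoring through $\beta$ have the same color.
The copy of $B^\beta$ inside this copy of $B'$ contains the required copy of $B$.
\end{proof}

The second lemma says that a distance is a function of one argument on a large rectangle.
Here we declare $\delta(a,a)=-\infty$.

\begin{lemma}
\label{lem:median}
Let $\delta$ be a convex ultrametric on $Z$, let $A,B$ be finite nonempty sets, and let $s\colon A\to Z$, $t\colon B\to Z$.
There are $c\in t(B)$, $A'\subseteq A$, and $B'\subseteq B$ with $|A'|\ge|A|/4$ and $|B'|\ge|B|/4$ such that $\delta(s(a),t(b))$ either equals $\delta(s(a),c)$ on all of $A'\times B'$ or equals $\delta(c,t(b))$ on all of $A'\times B'$.
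\end{lemma}

\begin{proof}
Let $c$ be a median value of $t$.
Keep at least half of $A$ so that $s\le c$ throughout or $s\ge c$ throughout, and keep at least half of $B$ so that $t$ lies weakly on the other side of $c$.
Now $\delta(s(a),t(b))$ is the maximum of $\delta(s(a),c)$ and $\delta(c,t(b))$.
Halving in the same way for these two functions makes one of them at least as large as the other throughout.
\end{proof}

\section{The examples}
\label{section:examples}

\subsection{Matrices}
A \textbf{bicolored graph} is a set with two disjoint symmetric irreflexive relations, red and blue.
Let $F_n$ be the bicolored graph on $n+5$ vertices in which the red edges form a cycle through all the vertices and every other pair is blue.
Note that $F_m$ embeds into $F_n$ only when $m=n$.
In a linearly ordered bicolored graph, a \textbf{triangle} will always mean a triple $a<b<c$ with $ab$ and $bc$ red and $ac$ blue.

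\medskip
Let $V$ be an ordered bicolored graph and $U$ a linear order.
A \textbf{matrix} over $V,U$ consists of a linear order $X$ of \textbf{rows}, a linear order $Y$ of \textbf{columns}, a triangle $(v_1(x),v_2(x),v_3(x))$ for each row $x$, and a partial function $f\colon X\times Y\to U$.
We say that $x$ and $y$ \textbf{meet} if $f(x,y)$ is defined.
Put
\[
\inn(x)=(v_1(x),v_2(x)),\qquad \out(x)=(v_2(x),v_3(x)),
\]
and write $x\to x'$ when $\out(x)=\inn(x')$.
This relation is asymmetric, as $x\to x'$ implies $v_1(x)<v_1(x')$.

\medskip
A \textbf{corner} is a tuple $(x,x',y,y')$ such that both rows meet both columns and
\[
f(x',y')>\max\{f(x,y),f(x,y'),f(x',y)\}.
\]
The matrix obeys the \textbf{corner rule} if $x\to x'$ for every corner $(x,x',y,y')$.

\medskip
We now replace the corner rule by conditions on triples.
The \textbf{thresholds} of an ordered pair of distinct rows consist of an element $d(x,x')\in U$.
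The thresholds of an ordered pair of distinct columns are elements $\lo(y,y'),\hi(y,y')\in U$ and a pair $\nu(y,y')=(\nu_1(y,y'),\nu_2(y,y'))$ of vertices.
Any of these may be undefined.
We consider two conditions.
\begin{enumerate}[leftmargin=*,itemsep=.15cm]
\item[(R)] Suppose that $x\ne x'$, $x\not\to x'$, and $y$ meets both rows.
Then $d(x,x')$ is defined and
\[
d(x,x')\le\max\{f(x,y),f(x',y)\},
\]
with equality if $f(x,y)<f(x',y)$.
\item[(C)] Suppose that $y\ne y'$ and $x$ meets both columns.
Put $m_x=\max\{f(x,y),f(x,y')\}$ and call $x$ \textbf{rising} if $f(x,y)<f(x,y')$.
Then $\lo(y,y')$ and $\hi(y,y')$ are defined, and:
\begin{enumerate}
\item[(i)] $\lo(y,y')\le m_x$,
\item[(ii)] if $x$ is rising then $m_x\le\hi(y,y')$,
\item[(iii)] if $m_x<\hi(y,y')$ then $\out(x)=\nu(y,y')$,
\item[(iv)] if $x$ is rising and $\lo(y,y')<m_x$ then $\inn(x)=\nu(y,y')$.
\end{enumerate}
\end{enumerate}

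\begin{lemma}
\label{lem:threshold}
\hspace{.1cm}
\begin{enumerate}[leftmargin=*]
\item Let $(x,x',y,y')$ be a corner.
Suppose that \textup{(R)} holds for the pair $(x,x')$ with each of $y,y'$, or that \textup{(C)} holds for the pair $(y,y')$ with each of $x,x'$.
Then $x\to x'$.
\item Suppose that a matrix obeys the corner rule.
Any pair of distinct rows meeting finitely many common columns can be given thresholds satisfying \textup{(R)}, and any pair of distinct columns meeting finitely many common rows can be given thresholds satisfying \textup{(C)}.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) If (R) holds and $x\not\to x'$ then $f(x',y')=d(x,x')\le\max\{f(x,y),f(x',y)\}$, which is impossible in a corner.
If (C) holds then $x'$ is rising and $\lo(y,y')\le m_x<m_{x'}\le\hi(y,y')$, so $\out(x)=\nu(y,y')=\inn(x')$.

\medskip
(2) If the pair meets no common column or row, leave its thresholds undefined.
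Otherwise, for a pair of rows let $d(x,x')$ be the least value of $\max\{f(x,y),f(x',y)\}$ over common columns $y$.
If $y$ attains this value and the equality in (R) fails at $y'$ then $(x,x',y,y')$ is a corner, so $x\to x'$.
Hence (R) holds.

\medskip
For a pair of columns let $\lo$ be the least of the $m_x$, and let $\hi$ be the greatest of $\lo$ and the $m_x$ with $x$ rising.
Then (i) and (ii) hold, and (iii) and (iv) are vacuous unless $\lo<\hi$.
In that case choose $x_0$ with $m_{x_0}=\lo$ and a rising $x_1$ with $m_{x_1}=\hi$.
Then $(x_0,x_1,y,y')$ is a corner, so we may put $\nu(y,y')=\out(x_0)=\inn(x_1)$.
If $m_x<\hi$ then $(x,x_1,y,y')$ is a corner, which gives (iii).
If $x$ is rising and $\lo<m_x$ then $(x_0,x,y,y')$ is a corner, which gives (iv).
\end{proof}

\subsection{The Ramsey class}
Given $S\subseteq\N$, let $\Cal K_S$ be the class of finite structures with seven linearly ordered sorts $V,U,X,Y,P,Z_1,Z_2$, consisting of the following layers:
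\begin{enumerate}[label=(L\arabic*)]
\item a bicolored graph on $V$ which embeds no $F_n$ with $n\notin S$,
\item the linear order $U$,
\item a matrix over $V,U$ with rows $X$ and columns $Y$, with thresholds satisfying (R) and (C),
\item arbitrary partial functions $g\colon P^2\to X$ and $h\colon P^5\to U$,
\item a convex ultrametric $\delta_1$ on $Z_1$ with values in $Y$,
\item a convex ultrametric $\delta_2$ on $Z_2$ with values in $Z_1$.
\end{enumerate}

\begin{proposition}
\label{prop:ramsey}
$\Cal K_S$ is a Ramsey class.
\end{proposition}

\begin{proof}
The first layer is a Ramsey class by Fact~\ref{fact:NR}.
We add the others one at a time using Lemma~\ref{lem:fiber}.
The fibers for (L2) and (L4) are Ramsey classes by Fact~\ref{fact:NR}, and those for (L5) and (L6) by Fact~\ref{fact:NVT}.

\medskip
It remains to fix finite $V,U$ and treat the fiber $\Cal K$ for (L3).
Its members are relational structures on $X\cup Y$, which we order with rows before columns.
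There is a unary symbol for columns, a unary symbol for the rows with each given triangle, and a binary symbol for each value of each of $f,d,\lo,\hi,\nu_1,\nu_2$.
The class $\Cal K$ is hereditary, and its members obey the corner rule by Lemma~\ref{lem:threshold}(1).

\begin{Claim*}
Let $D$ be a finite structure in this language.
Suppose that $<$ has no cycle in $D$, every irreducible substructure of $D$ is in $\Cal K$, and $D$ obeys the corner rule.
Then $D$ has an injective completion in $\Cal K$.
\end{Claim*}

By the second hypothesis each element is a column or a row with a unique triangle, the functions are single-valued, adjacent elements are comparable, and no column is below a row.
Extend $<$ to a linear order with rows before columns.
Change nothing else on adjacent pairs, and leave $f$ undefined on non-adjacent pairs.
Give non-adjacent pairs of rows and of columns the thresholds from Lemma~\ref{lem:threshold}(2).
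An instance of (R) or (C) for an adjacent pair concerns three pairwise adjacent elements, so it already held in $D$.
This proves the claim.

\medskip
We check strong amalgamation.
The free amalgam $D$ of two members of $\Cal K$ satisfies the first two hypotheses of the claim.
Let $(x,x',y,y')$ be a corner in $D$.
If $x,x'$ are not adjacent then they lie strictly on opposite sides of the amalgam, so $y,y'$ lie in the common part and are adjacent.
Thus either both of $\{x,x',y\}$, $\{x,x',y'\}$ or both of $\{x,y,y'\}$, $\{x',y,y'\}$ are irreducible.
Lemma~\ref{lem:threshold}(1) gives $x\to x'$, and the claim applies.

\medskip
Finally, let $D$ satisfy (1)--(3) of Fact~\ref{fact:HN} with $n=4$.
By (1), $<$ has no cycle.
A homomorphism preserves the triangles of rows and the values of $f$, so by (3) the corner rule holds in $D$.
The claim gives a completion in $\Cal K$, and Fact~\ref{fact:HN} applies.
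\end{proof}

\subsection{The relational language}
Let $\Sa M_S$ be the Fra\"iss\'e limit of $\Cal K_S$.
We now put it in a relational language.
Call a term \textbf{metric} if its sort is $Y$, $Z_1$, or $Z_2$.
The \textbf{length} of a term or formula is the number of occurrences of variables in it.
Its \textbf{weight} is the number of maximal metric subterms plus the number of occurrences of variables outside these subterms.
Write $\mu$ for a term of the form $\delta_1(\delta_2(\cdot,\cdot),\delta_2(\cdot,\cdot))$.

\begin{center}
\medskip
\begin{tabular}{l|c|c}
term & length & weight\\ \hline
$\delta_2(\cdot,\cdot)$ & 2 & 1\\
$\mu$ & 4 & 1\\
$g(\cdot,\cdot)$, $v_i(g(\cdot,\cdot))$ & 2 & 2\\
$d(g(\cdot,\cdot),g(\cdot,\cdot))$ & 4 & 4\\
$h(\cdot,\cdot,\cdot,\cdot,\cdot)$ & 5 & 5\\
$f(g(\cdot,\cdot),\mu)$ & 6 & 3\\
$\lo(\mu,\mu)$, $\hi(\mu,\mu)$, $\nu_i(\mu,\mu)$ & 8 & 2
\end{tabular}
\medskip
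\end{center}

Every other compound term comes from one of these by replacing subterms with variables, which lowers the length and does not raise the weight.
In particular there are finitely many terms up to renaming variables.

\medskip
Let $L$ have a relation symbol for each formula of one of the following forms, written with all variables distinct: ``$t$ is defined", ``$s<t$", ``$st$ is red", ``$st$ is blue".
Here $s,t$ are terms of the same sort, which is $V$ in the last two cases.
For a variable, being defined means lying in the right sort.
Then $L$ is finite of arity $16$.

\medskip
Every sort is linearly ordered, so equalities between terms are expressible without quantifiers in $L$.
Hence two tuples have the same quantifier free $L$-type exactly when the map between them extends to an isomorphism of the substructures that they generate.
It follows that $\Sa M_S$ is a homogeneous $L$-structure.
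Embeddings of a finite set as an $L$-structure correspond to embeddings of the substructure that it generates, so $\Sa M_S$ is Ramsey by Proposition~\ref{prop:ramsey}.
We continue to use the functions, which are definable in $L$.

\begin{lemma}
\label{lem:count}
An atomic $L$-formula of length at least $11$ and weight at least $8$ is an inequality, in one direction or the other, between terms $f(g(\cdot,\cdot),\mu)$ and $h(\cdot,\cdot,\cdot,\cdot,\cdot)$.
In particular it has length $11$ and weight $8$.
\end{lemma}

\begin{proof}
The formula has two terms.
One has weight at least $4$, so it begins with $d$ or $h$, and both have sort $U$.
If the other is a variable or begins with $\lo$ or $\hi$ then the total weight is at most $7$.
If it begins with $d$ or $h$ then the total length is at most $10$.
So it begins with $f$, and a total length of $11$ forces the stated form.
\end{proof}

\section{Proof of Theorem~\ref{thm:main}}
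\label{section:proof}
If $S\subseteq S'$ then $\Cal K_S\subseteq\Cal K_{S'}$, so $\Sa M_S$ embeds into $\Sa M_{S'}$.
As $\Sa M_S$ eliminates quantifiers, the embedding is a trace definition.
For the rest of this section we suppose that $\Th(\Sa M_{S'})$ trace defines $\Sa M:=\Sa M_S$, and we show that $S\subseteq S'$.

\subsection{Standard tuples}
A \textbf{configuration} consists of the following countable data:
\begin{enumerate}[leftmargin=*]
\item an ordered bicolored graph $V$ which embeds no $F_n$ with $n\notin S$, and a linear order $U$,
\item a matrix over $V,U$ obeying the corner rule, in which any two distinct rows meet finitely many common columns and any two distinct columns meet finitely many common rows,
\item disjoint sets $B_1,\ldots,B_7$ and partial maps $g\colon B_1\times B_2\to X$, $h\colon B_3\times\cdots\times B_7\to U$.
\end{enumerate}
Orders that we do not specify are chosen arbitrarily.

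\medskip
We turn each configuration into a substructure of $\Sa M$.
Let $P$ be the union of the $B_i$, ordered so that $B_1<\cdots<B_7$.
Add a new greatest column $y^*$ which meets no row, and choose thresholds as in the proof of Lemma~\ref{lem:threshold}(2).
Let $Z_1$ consist of a consecutive pair $a_y<b_y$ for each old column $y$, together with a greatest element $c$.
Put $\delta_1(a_y,b_y)=y$ and let all other distances be $y^*$.
Let $Z_2$ consist of a consecutive quadruple $z_y=(z_{y,1},\ldots,z_{y,4})$ for each old column $y$.
Put
\[
\delta_2(z_{y,1},z_{y,2})=a_y,\qquad \delta_2(z_{y,3},z_{y,4})=b_y,
\]
and let all other distances be $c$.
These are convex ultrametrics, since the pairs at less than maximal distance are consecutive and disjoint.
Every finitely generated substructure of the result is in $\Cal K_S$, so we may regard it as a substructure of $\Sa M$.

\medskip
Let $y$ be an old column and $p=(p_1,\ldots,p_7)\in B_1\times\cdots\times B_7$.
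Suppose that $x=g(p_1,p_2)$, $u=h(p_3,\ldots,p_7)$, and $f(x,y)$ are defined, and that $f(x,y)\ne u$.
We then call the $11$-tuple $(z_y,p)$ \textbf{standard}.
Its \textbf{sign} is $+$ if $f(x,y)>u$ and $-$ if $f(x,y)<u$.

\begin{lemma}
\label{lem:standard}
Two standard tuples, possibly from different configurations, have the same type in $\Sa M$ if and only if they have the same sign.
The type of a proper subtuple of a standard tuple does not depend on the sign.
\end{lemma}

\begin{proof}
The substructure generated by $(z_y,p)$ consists of the tuple itself, $a_y,b_y,c$, the columns $y,y^*$, the row $x$ and its triangle, and the elements $u,f(x,y)$.
No threshold is defined on it.
Everything about it is fixed by the construction except the order between $u$ and $f(x,y)$.

\medskip
Without $p_1$ or $p_2$ we do not generate $x$, and without one of $p_3,\ldots,p_7$ we do not generate $u$.
Without one entry of $z_y$ we generate only one of $a_y,b_y$, so we do not generate $y$.
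Hence a proper subtuple generates at most one of $u$ and $f(x,y)$.
\end{proof}

\subsection{The separating formula}
Apply Fact~\ref{fact:picture} to the two types of standard tuples.
We obtain $\Sa N\models\Th(\Sa M_{S'})$ and an indiscernible $\tau\colon M\to N^k$.
By quantifier elimination there is an atomic $L$-formula $\theta$ which holds of the images of the standard tuples of one sign and fails for the other sign.
Its variables come from eleven \textbf{groups} of $k$ variables, one group for each entry of $(z_y,p)$.
The four groups belonging to $z_y$ together form \textbf{block $0$}, and the group belonging to $p_i$ is \textbf{block $i$}.

\begin{proposition}
\label{prop:theta}
The formula $\theta$ is an inequality between terms
\[
f(g(\xi_1,\xi_2),\mu)\qquad\text{and}\qquad h(\xi_3,\ldots,\xi_7),
\]
where the variables of $\mu$ are in block $0$, the variables $\xi_1,\xi_2$ are in blocks $1,2$, and $\xi_3,\ldots,\xi_7$ are in blocks $3,\ldots,7$.
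\end{proposition}

\begin{proof}
By Lemma~\ref{lem:standard} and indiscernibility, $\theta$ contains a variable from each of the eleven groups.
So its length is at least $11$.
We use a particular configuration to bound its weight.

\medskip
Let $\varepsilon=8^{-12}$ and fix $n\ge2/\varepsilon$.
Let $V$ be a single triangle and $U=\{1,\ldots,2n+3\}$.
Take two rows $x_0,x_1$ and columns $y_1,\ldots,y_n$, with
\[
f(x_0,y_j)=2j,\qquad f(x_1,y_j)=2n+2.
\]
There are no corners.
Let $B_1,\ldots,B_7$ have size $r$ and put $B_0=\{z_{y_1},\ldots,z_{y_n}\}$.
A \textbf{large box} is a product $B'_0\times\cdots\times B'_7$ with $B'_i\subseteq B_i$ and $|B'_i|\ge\varepsilon|B_i|$ for all $i$.

\medskip
Choose total maps $g$ into $\{x_0,x_1\}$ and $h$ into the odd elements of $U$ with the following property.
In every large box, for every $i\ge1$, any two prescribed values of the map which involves the $i$th coordinate are taken at two points differing only in that coordinate.
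A uniformly random choice works when $r$ is large.
Indeed, a fixed large box provides on the order of $r^2$ disjoint pairs of arguments differing only in the $i$th coordinate.
So each requirement fails with probability at most $e^{-\gamma r^2}$ for some $\gamma>0$ independent of $r$, while there are only $O(2^{7r})$ requirements.
Note that every point of $B_0\times\cdots\times B_7$ is a standard tuple.

\begin{Claim}
\label{claim:signs}
For each $i\in\{0,\ldots,7\}$, every large box contains two points of opposite sign which differ only in the $i$th coordinate.
\end{Claim}

For $i=0$, choose $z_{y_j},z_{y_{j'}}\in B'_0$ with $j<j'$, and choose $p$ at which $g$ takes the value $x_0$ and $h$ takes the value $2j+1$.
For $i\in\{1,2\}$, let $h$ take the value $2n+1$ and let $g$ take the values $x_0$ and $x_1$.
For $i\ge3$, let $h$ take the values $1$ and $2n+3$.
This proves Claim~\ref{claim:signs}.

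\medskip
Evaluating at images under $\tau$, we view the subterms of $\theta$ as functions on $B_0\times\cdots\times B_7$.
Let $D$ be the substructure of $\Sa N$ generated by the entries of the $\tau(b)$ for $b\in B_1\cup\cdots\cup B_7$.
It is convenient to count ``undefined" as a value which lies in $D$.

\begin{Claim}
\label{claim:unary}
There is a large box on which each metric subterm of $\theta$ can be assigned a coordinate $i$, so that it is a function of the $i$th coordinate alone and, if $i\ne0$, takes its values in $D$.
\end{Claim}

Assign each variable its block.
There are at most twelve compound metric subterms.
We treat them from the inside out, shrinking each side of the box by a factor of at most $8$ for each.
Consider $\delta(s,t)$, where $\delta\in\{\delta_1,\delta_2\}$ and $s,t$ have been assigned $i,j$.
If $i=j$ then assign $i$ to $\delta(s,t)$.
Otherwise we may suppose by symmetry that $j\ne0$.
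Keep at least half of the $i$th and $j$th sides so that each of $s,t$ is defined everywhere or nowhere.
If one is nowhere defined then so is $\delta(s,t)$, and we may assign it $j$.
If both are everywhere defined then Lemma~\ref{lem:median} gives a value $e\in D$ of $t$ and a smaller box on which $\delta(s,t)$ agrees with $\delta(s,e)$ or with $\delta(e,t)$.
Assign it $i$ or $j$ accordingly.
This proves Claim~\ref{claim:unary}.

\medskip
Work on this box.
Consider the maximal metric subterms of $\theta$ and the occurrences of variables outside them, the latter being assigned their blocks.
The truth value of $\theta$ is a function of the coordinates assigned to these.
By Claim~\ref{claim:signs} it depends on all eight coordinates, so $\theta$ has weight at least $8$.
By Lemma~\ref{lem:count}, $\theta$ is an inequality between $f(g(\xi_1,\xi_2),\mu)$ and $h(\xi_3,\ldots,\xi_7)$.
Moreover $\theta$ contains exactly one variable from each group, and $\mu,\xi_1,\ldots,\xi_7$ are assigned distinct coordinates.

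\medskip
Suppose that $\mu$ is not assigned $0$.
Take points $(z_y,p)$ and $(z_{y'},p)$ of the box with opposite signs.
At these points $\mu$ and six of the $\xi_i$ have the same values, all in $D$.
The remaining $\xi_i$ is a fixed entry of $\tau(z_{y,l})$, respectively of $\tau(z_{y',l})$, for some $l$.
A single element of $Z_2$ generates nothing new over $B_1\cup\cdots\cup B_7$, so $z_{y,l}$ and $z_{y',l}$ have the same type over this set.
By indiscernibility their images have the same type over $D$.
So $\theta$ has the same truth value at both points, a contradiction.
Hence $\xi_1,\ldots,\xi_7$ come from blocks $1,\ldots,7$, one from each, and the variables of $\mu$ are in block $0$.

\medskip
Finally, suppose that $\xi_1,\xi_2$ are not in blocks $1,2$.
Then there are $i,j\ge3$ such that block $i$ occurs only on the left of the inequality $\theta$ and block $j$ occurs only on the right.
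Take a new configuration with $U=\{0,1,2\}$ and one row and one column, meeting with value $1$.
Let $B_i$ and $B_j$ have two elements and the other $B_l$ one element, and let $g$ be total.
Let $h$ be $0$ on the diagonal of $B_i\times B_j$ and $2$ off the diagonal.
The left term takes values $s_1,s_2$ and the right term takes values $t_1,t_2$.
After renumbering, $s_1<t_1$ and $s_2<t_2$ hold while $s_1<t_2$ and $s_2<t_1$ fail.
So all four values are defined and $t_2\le s_1<t_1\le s_2<t_2$, a contradiction.
\end{proof}

\subsection{Recovering the graph}
We use one more configuration.
Let $V$ be a copy of the vertex sort of $\Sa M$, let $U=\{0,1,2\}$, and take one row for each triangle of $V$.
Each column will meet exactly two rows.
\begin{enumerate}[leftmargin=*]
\item For each pair $x\to x'$ take two columns, whose values at $(x,x')$ are $(0,0)$ and $(0,2)$.
\item Fix rows $x_0,x_1$ with disjoint triangles and take three columns, whose values at $(x_0,x_1)$ are $(2,2)$, $(2,0)$, and $(0,2)$.
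\end{enumerate}
The only corners are those formed by the two columns in (1), so the corner rule holds.
Let $B_1$ and $B_2$ be copies of the set of rows, and let $g$ send the two copies of each row $x$ to $x$.
Let $B_3,\ldots,B_7$ be singletons and let $h$ take the value $1$.

\begin{lemma}
\label{lem:arrows}
There is a map $\alpha$ from the rows of this configuration to the rows of $\Sa N$ such that $x\to x'$ implies $\alpha(x)\to\alpha(x')$.
\end{lemma}

\begin{proof}
Use the terms of Proposition~\ref{prop:theta}.
Let $\alpha(x)$ be the value of $g(\xi_1,\xi_2)$ at the images of the two copies of $x$, let $\beta(y)$ be the value of $\mu$ at $\tau(z_y)$, and let $w$ be the value of $h(\xi_3,\ldots,\xi_7)$.
Each pair $(x,y)$ which meets gives a standard tuple, of sign $+$ if $f(x,y)=2$ and $-$ if $f(x,y)=0$.
Each side of $\theta$ involves only a proper subtuple, and $\theta$ holds for one of the signs.
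So by Lemma~\ref{lem:standard} both sides are defined for both signs.
Thus $F(x,y):=f(\alpha(x),\beta(y))$ is defined in $\Sa N$ whenever $x$ meets $y$.

\medskip
The formula $\theta$ compares $F(x,y)$ with $w$ and separates the signs.
Hence either $F$ is strictly greater at every entry $2$ than at every entry $0$, or it is strictly smaller.
In the second case the columns $(2,2),(2,0)$ give a corner in $\Sa N$ showing $\alpha(x_0)\to\alpha(x_1)$, and the columns $(2,2),(0,2)$ give a corner showing $\alpha(x_1)\to\alpha(x_0)$.
This contradicts asymmetry.
So the first case holds, and for each $x\to x'$ the two columns in (1) give a corner showing $\alpha(x)\to\alpha(x')$.
\end{proof}

We now finish the proof of Theorem~\ref{thm:main}.

\begin{proof}
Every vertex of every $F_n$ lies on at least four edges.
So over any finite subset of $V$ there is a new vertex in any prescribed position in the order, joined to up to three given vertices in prescribed colors.
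In particular every edge of $V$ is a side of a triangle, and every red edge $a<b$ is both $\out(x)$ and $\inn(x')$ for some rows $x,x'$.
For any such $x,x'$ we have $\out(\alpha(x))=\inn(\alpha(x'))$ by Lemma~\ref{lem:arrows}.
This pair of vertices of $\Sa N$ therefore depends only on $a,b$.
Call it $(\psi_1(a,b),\psi_2(a,b))$.

\medskip
If $x$ is the row of a triangle $(a,b,c)$ then $\psi_2(a,b)=v_2(\alpha(x))=\psi_1(b,c)$.
Now suppose only that $a<b<c$ and that $ab,bc$ are red.
Choose a new $a'<b$ with $a'b$ red and $a'c$ blue, and then a new $c'>b$ with $bc'$ red and $ac',a'c'$ blue.
Then $(a,b,c')$, $(a',b,c')$, and $(a',b,c)$ are triangles, so
\[
\psi_2(a,b)=\psi_1(b,c')=\psi_2(a',b)=\psi_1(b,c).
\]
Every vertex $b$ has red neighbors on both sides, so all of the $\psi_2(a,b)$ and $\psi_1(b,c)$ are equal to a single vertex $\phi(b)$ of $\Sa N$.

\medskip
If $x$ is the row of $(a,b,c)$ then the triangle of $\alpha(x)$ is $(\phi(a),\phi(b),\phi(c))$.
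Hence $\phi$ takes red edges to red edges and blue edges to blue edges.
Let $n\in S$.
No $F_m$ with $m\ne n$ embeds into $F_n$, so $V$ contains a copy of $F_n$.
Every pair in this copy is colored, so $\phi$ embeds it into the vertex sort of $\Sa N$.
As $\Sa N\models\Th(\Sa M_{S'})$, we conclude that $n\in S'$.
\end{proof}

\section{Smaller arity?}
\label{section:open}
Theorem~\ref{thm:count} settles the Weak Conjecture, and it settles the Strong Conjecture in every arity $k\ge16$.
We have not decided the Strong Conjecture in the arities $2\le k\le15$.
The number $16$ comes from comparing two thresholds of two columns each, with each column generated by four points, and we have no reason to think that it is optimal.
In the binary case Walsberg conjectures that there are exactly three classes of infinite structures, those of the pure set, $(\Q;<)$, and the random graph~\cite{trace1}.

\medskip
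Each $\Sa M_S$ has the independence property, as its red edges contain every finite bipartite graph.
So our examples do not bear on Simon's conjecture that there are only countably many finitely homogeneous NIP structures~\cite{Simon}.

\end{document}
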